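\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\MM}{\mathsf{M}(u,v)}
\newcommand{\Aff}{\mathsf{A}_1(u,v)}
\newcommand{\Cos}[2]{\mathsf{C}^{[#1]}_{#2}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\Fus}[3]{\mathrm{N}^{(#1)\,#2}_{#3}}
\DeclareMathOperator{\ch}{ch}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{$N=2$ minimal models by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutzig, Liu, Ridout and Wood derived the irreducible modules, branching rules, (super)characters and (Grothendieck) fusion rules of all $N=2$ minimal models from those of affine $\slt$. We give an elementary proof of these results, in both the Neveu--Schwarz and Ramond sectors. It rests on one observation: each Kazama--Suzuki coset module is the affine module itself, on which the supercurrents act as the $\slt$ currents multiplied by an explicit invertible operator.
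\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Fix coprime integers $u\ge2$ and $v\ge1$, and put $t=u/v$ and $k=t-2$. The $N=2$ minimal model $\MM$ is the simple $N=2$ vertex operator superalgebra of central charge $\mathsf{c}=3k/t$. The coset construction of \cite{DPYZ,KS} relates it to $\Aff$, the simple affine vertex operator algebra of $\slt$ at level $k$. Producing $N=2$ modules from affine ones in this way is easy. The work lies in showing that irreducibility is preserved, that no module is missed, and that no intertwining operator is gained or lost.

There are two established routes. Feigin, Semikhatov and Tipunin \cite{FST} introduced a second, inverse coset, built with a negative-definite lattice. Adamovi\'c used it to classify the irreducible Neveu--Schwarz modules \cite{Ada99} and later found the unitary fusion rules \cite{Ada01}; see \cite{KoS} for the Ramond classification. Sato \cite{Sat} proved that the two cosets give equivalences of categories by analysing their composites. Creutzig, Genra, Nakatsuka and Sato \cite{CGNS} then compared these equivalences with relative semi-infinite cohomology functors in order to match intertwining operators.

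The other route is that of Creutzig, Liu, Ridout and Wood \cite{CLRW}. They quote the identification of the coset from \cite{CL}, take irreducibility and completeness from Schur--Weyl duality for Heisenberg cosets \cite{CKLR}, and obtain fusion from induction in vertex tensor categories \cite{CKM}. Their atypical characters are residues of meromorphic Jacobi forms, evaluated with a theta function identity.

\subsection{A change of variables for the coset}

A coset module is the space of solutions of a system of linear equations. After bosonising the ghosts, this system can be solved by inspection, and its solution space is the affine module with which one started. The supercurrents become
\[
 G^+(z)=\sqrt{2/t}\;e(z)\Gamma(z),\qquad G^-(z)=\sqrt{2/t}\;f(z)\Gamma(z)^{-1},
\]
where $\Gamma(z)$ is an exponential of non-negative Cartan modes. Up to rescaling and a constant shift, these are also the non-negative modes of the $N=2$ current $J$. The formulae can therefore be read in either direction, and the two algebras have the same invariant subspaces. No second coset, cohomology, tensor category or contour integral is required.

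The ingredients have precedents. Dressing currents with Heisenberg exponentials underlies $Z$-algebras \cite{LW} and the parafermionic construction of the $N=2$ algebra \cite{ZF}. Up to signs, $\Gamma(z)$ is Li's $\Delta$-operator \cite{Li}, and the operator $K$ of Section~\ref{sec:fusion} is a bicharacter twist of the kind considered in \cite{Bor,JKLT}. Our inverse formulae are a lattice-free version of the inverse coset of \cite{FST}. The correspondence of Verma modules used in Section~\ref{sec:char}, and its application to characters, are due to \cite{FST,FSST}. Our contribution is the proof: we have not found this explicit solution of the coset equations used for this purpose elsewhere.

\subsection{Outline and Results}

The main results of \cite{CLRW} are not stated there as a single theorem, so we collect them here. Let $\Cos{i}{p}(M)$ be the multiplicity space of the Fock space of charge $p$ in $M\otimes\sN_i$, where $M$ is an affine module and $\sN_i$, $i\in\ZZ/4\ZZ$, is a ghost module. Set
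\[
 \lambda_{r,s}=r-1-ts,\qquad \Delta_{r,s}=\frac{(r-ts)^2-1}{4t}.
\]
Throughout, $\epsilon=0$ in the Neveu--Schwarz sector ($i$ even) and $\epsilon=\frac12$ in the Ramond sector ($i$ odd). Weight modules and their types are defined in Section~\ref{sec:N2}.

\begin{theorem}\leavevmode
\begin{enumerate}
\item[(i)] The Kazama--Suzuki coset of $\Aff\otimes\mathsf{bc}$ is $\MM$.
\item[(ii)] The functor $\Cos{i}{p}$ is an equivalence from weight $\Aff$-modules of type $(p,i)$ to weight $\MM$-modules of type $(p,i)$. It preserves lattices of submodules.
\item[(iii)] The irreducible weight $\MM$-modules are the irreducible highest-weight modules, of either parity, with highest weight
\[
 j=\frac pt+\epsilon,\qquad \Delta=\Delta_{r,s}-\frac{p^2}{4t}+\frac{\epsilon^2}{2},\qquad 1\le r\le u-1,
\]
where either $s=0$ and $p+2\epsilon\in\{1-r,3-r,\dots,r-1\}$, or $1\le s\le v-1$ and $p\in\CC$. All occur in the branching rules of irreducible $\Aff$-modules, whose summands are identified by \eqref{eq:flow} and \eqref{eq:dict}.
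\item[(iv)] Their characters and supercharacters are given by \eqref{eq:chE} and \eqref{eq:chD}.
\item[(v)] For weight $\Aff$-modules $M_1$ and $M_2$ of types $(p_1,i_1)$ and $(p_2,i_2)$,
\[
 \Cos{i_1}{p_1}(M_1)\times\Cos{i_2}{p_2}(M_2)\cong\Cos{i_1+i_2}{p_1+p_2}(M_1\times M_2),
\]
and either fusion product exists if the other does. The (Grothendieck) fusion rules of $\MM$ thus follow from those of $\Aff$ by the substitution \eqref{eq:subst}.
\end{enumerate}
\end{theorem}

As in \cite{CLRW}, the representation theory of $\Aff$ is taken as known. We state what is used in Section~\ref{sec:sl2} and Appendix~\ref{app}. It is needed only to make the answers explicit, and plays no part in (i), (ii) or the isomorphism in (v). No result about $\MM$ is assumed.

Sections~\ref{sec:N2} and~\ref{sec:coset} set up the algebras. Section~\ref{sec:branch} derives the change of variables and proves (i)--(iii). Sections~\ref{sec:char} and~\ref{sec:fusion} prove (iv) and (v).

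\section{$N=2$ algebras}\label{sec:N2}

\subsection{Algebraic preliminaries}

The $N=2$ algebra has fields $T(z)=\sum L_nz^{-n-2}$, $J(z)=\sum J_nz^{-n-1}$ and $G^\pm(z)=\sum G^\pm_rz^{-r-3/2}$, with $r\in\frac12+\epsilon+\ZZ$. Writing $\delta_\epsilon=\sum_{n\in\epsilon+\ZZ}w^nz^{-n-1}$, the relations that we shall compute with are
\begin{equation}\label{eq:N2}
\begin{gathered}
 [J_m,J_n]=\tfrac kt\,m\,\delta_{m+n,0},\qquad [J_n,G^\pm(w)]=\pm w^nG^\pm(w),\qquad \{G^\pm(z),G^\pm(w)\}=0,\\
 \{G^+(z),G^-(w)\}=\tfrac kt\,\partial_w^2\delta_\epsilon+2J(w)\,\partial_w\delta_\epsilon+\bigl(2T(w)+\partial J(w)\bigr)\delta_\epsilon .
\end{gathered}
\end{equation}
In particular, $G^\pm$ and $J$ determine $T$. Modules are $\ZZ_2$-graded and maps between them are even. An \emph{affine module} is a level-$k$ module for the $\slt$ currents $e^+=e$, $e^-=f$ and $h$. We write $L_0^{\mathrm{aff}}$ for its Sugawara zero mode. The \emph{charge} of a vector is its $J_0$- or $h_0$-eigenvalue, as appropriate.

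For either algebra, a \emph{weight module} is a smooth module on which the charge is diagonalisable and the Virasoro zero mode is locally finite, with the real parts of the conformal dimensions bounded below for each fixed charge. This implies that
\begin{equation}\label{eq:nilp}
 \text{each vector is killed by all but finitely many monomials in the $J_n$ (or $h_n$) with $n>0$.}
\end{equation}
Let $p\in\CC$. An affine module has \emph{type} $(p,i)$ if its charges lie in $p+i+2\ZZ$. An $N=2$ module in the sector of $i$ has \emph{type} $(p,i)$ if $J_0-p/t+i/2$ has even integer eigenvalues on bosonic vectors and odd ones on fermionic vectors. The modes preserve the sum of charge and parity modulo $2$, so each weight $N=2$ module is a direct sum of modules having a type.

\subsection{Highest-weight representations}\label{sec:hw}

Let $\mathfrak n$ be spanned by the positive modes, together with $G_0^+$ in the Ramond sector. A highest-weight vector of weight $(j,\Delta)$ is an eigenvector of $(J_0,L_0)$ that is killed by $\mathfrak n$.

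\emph{Every irreducible weight $N=2$ module is highest-weight.} To see this, take an eigenvector $m$ of $J_0$ and $L_0$. The even part of $\mathfrak n$ preserves charge and lowers conformal dimension, so it generates a finite-dimensional space from $m$. Only finitely many $G^-_r\in\mathfrak n$ act non-trivially on this space and they anticommute, so the space that they generate from it is again finite-dimensional. The same then applies to the $G^+_r\in\mathfrak n$. By Poincar\'e--Birkhoff--Witt, $U(\mathfrak n)m$ is finite-dimensional. Among its vectors of least conformal dimension, one of greatest charge is highest-weight.

\section{The coset construction}\label{sec:coset}

\subsection{The fermionic ghost algebra}

We use the ghost algebra $\mathsf{bc}$ in bosonised form \cite[Ch.~5]{Kac}. The current $Q={:}bc{:}$ satisfies $[Q_m,Q_n]=m\delta_{m+n,0}$, and the four ghost modules are
\[
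 \sN_i=\bigoplus_{n\in i/2+\ZZ}\CC[Q_{-1},Q_{-2},\dots]\ket n .
\]
Here $\ket n$ is killed by the positive modes of $Q$, and has $Q_0$-eigenvalue $n$, conformal dimension $n^2/2$ and parity $n-i/2$. The vacuum module is $\sN_0$. With $S\ket n=\ket{n+1}$, the fields $\psi^+=c$ and $\psi^-=b$ act as
\begin{equation}\label{eq:bos}
 \psi^\pm(z)=S^{\mp1}\exp\Bigl(\mp\sum_{n>0}\frac{Q_{-n}}{n}z^{n}\Bigr)\,z^{\mp Q_0}\exp\Bigl(\pm\sum_{n>0}\frac{Q_n}{n}z^{-n}\Bigr).
\end{equation}

\subsection{The $\slt$ minimal models}\label{sec:sl2}

Consider an irreducible positive-energy affine module whose ground states form a weight $\slt$-module. By \cite{AM}, it is an $\Aff$-module if and only if one of the following holds for some $1\le r\le u-1$:
\begin{itemize}
\item The space of ground states is $r$-dimensional, so its conformal dimension is $\Delta_{r,0}$. The module is denoted by $\sL_{r,0}$ or $\sD^+_{r,0}$.
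\item The ground states have conformal dimension $\Delta_{r,s}$, with $1\le s\le v-1$. These modules are the $\sD^+_{r,s}$, of highest weight $\lambda_{r,s}$, their conjugates $\sD^-_{r,s}$, and the relaxed modules, whose ground state charges fill a coset of $2\ZZ$ not containing $\pm\lambda_{r,s}$.
\end{itemize}
At the excluded cosets there are relaxed modules $\sE^\pm_{r,s}$, which are non-split extensions with submodule $\sD^\pm_{r,s}$ and quotient $\sD^\mp_{u-r,v-s}$ \cite{KR}. We write $\sE_{r,s}$ for any of these relaxed modules, its coset being fixed by the context.

The spectral flow $\sigma^\ell(M)$ is $M$ with currents $z^{\pm\ell}e^\pm(z)$ and $h(z)+\ell k/z$. One has \cite{CR}
\begin{equation}\label{eq:slflow}
 \sigma(\sL_{r,0})\cong\sD^+_{u-r,v-1},\qquad \sD^-_{u-r,v-s}\cong\sigma^{-1}(\sD^+_{r,s-1})\quad(1\le s\le v-1).
\end{equation}
Let $g_\lambda(q)$ be the trace of $q^{L_0^{\mathrm{aff}}-\mathsf c/24}$ on the subspace of charge $\lambda$, and let $\sV_\mu$ be the affine Verma module of highest weight $\mu$. The character formulae of \cite{KW} and \cite{KR} are
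\begin{equation}\label{eq:slch}
 \ch\sD^+_{r,s}=\sum_{n\in\ZZ}\bigl(\ch\sV_{\lambda_{2un+r,s}}-\ch\sV_{\lambda_{2un-r,s}}\bigr)\quad(0\le s\le v-1),
 \qquad g_\lambda(q)=\frac{\chi^{\mathrm{Vir}}_{r,s}(q)}{\eta(q)^2}\quad\text{for }\sE_{r,s}.
\end{equation}
The second holds for every charge $\lambda$ of $\sE_{r,s}$, and $\chi^{\mathrm{Vir}}_{r,s}$ is the character of the $(r,s)$ module of the $(u,v)$ Virasoro minimal model.

\subsection{The embedding}

Let $\sV$ be the universal affine vertex operator algebra of level $k$. In $\sV\otimes\mathsf{bc}$, set
\begin{equation}\label{eq:KS}
 a=h+2Q,\qquad G^\pm=\sqrt{2/t}\;e^\pm\psi^\pm,\qquad tJ=h-kQ,\qquad T=T^{\mathrm{aff}}+T^{\mathrm{gh}}-\tfrac1{4t}{:}aa{:}.
\end{equation}
The operator product calculation of \cite{DPYZ,KS} shows that $G^\pm$, $J$ and $T$ satisfy the $N=2$ relations and commute with $a$, and that $[a_m,a_n]=2tm\delta_{m+n,0}$. For an affine module $M$ of type $(p,i)$, we therefore have an $N=2$ module
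\[
 \Cos ip(M)=\{\xi\in M\otimes\sN_i: a_n\xi=p\,\delta_{n,0}\,\xi\text{ for all }n\ge0\}.
\]
The Kazama--Suzuki coset is $\Cos00(\Aff)$. A Heisenberg module of non-zero level, with diagonalisable zero mode and the property \eqref{eq:nilp}, is a direct sum of Fock spaces $\sF_p$ \cite[Thm.~1.7.3]{FLM}. A weight module $M$ with charges in $\lambda+2\ZZ$ thus has the branching rule
\begin{equation}\label{eq:branch}
 M\otimes\sN_i\cong\bigoplus_{p\in\lambda+i+2\ZZ}\sF_p\otimes\Cos ip(M).
\end{equation}

\section{Branching rules}\label{sec:branch}

\subsection{The change of variables}\label{sec:change}

Let $M$ be a weight affine module of type $(p,i)$. Introduce the commuting operators
\[
 X_n=\tfrac12(h_n-p\,\delta_{n,0})\quad(n\ge0),\qquad X(z)=\sum_{n\ge0}X_nz^{-n-1},\qquad
 \Gamma(z)=z^{X_0}\exp\Bigl(-\sum_{n>0}\frac{X_n}{n}z^{-n}\Bigr).
\]
By \eqref{eq:nilp}, $\Gamma(z)^{\pm1}m$ is a finite sum for each $m\in M$. The equations that define $\Cos ip(M)$ read
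\begin{equation}\label{eq:system}
 Q_n\xi=-X_n\xi\qquad(n\ge0).
\end{equation}
The equation with $n=0$ says that a vector of charge $\lambda$ must be accompanied by $\ket{(p-\lambda)/2}$. Omitting this redundant factor, $\xi$ is a polynomial in $Q_{-1},Q_{-2},\dots$ with coefficients in $M$. The remaining equations are $n\,\partial\xi/\partial Q_{-n}=-X_n\xi$. They have exactly one solution with a given constant term $m\in M$, namely
\[
 \xi=\exp\Bigl(-\sum_{n>0}\frac{Q_{-n}X_n}{n}\Bigr)m .
\]
Hence \emph{taking the constant term identifies $\Cos ip(M)$ with $M$ as a vector space.}

Now apply \eqref{eq:KS} to $\xi$ and take the constant term. By \eqref{eq:system}, the last two factors of \eqref{eq:bos} act on $\xi$ as $\Gamma(z)^{\pm1}$. The first two do not affect the constant term. Likewise, $Q(z)$ becomes $-X(z)$ and $L_0^{\mathrm{gh}}$ becomes $X_0^2/2$. The $N=2$ algebra therefore acts on $M$ by
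\begin{equation}\label{eq:main}
 \boxed{\;G^\pm(z)=\sqrt{2/t}\;e^\pm(z)\,\Gamma(z)^{\pm1},\qquad tJ(z)=h(z)+kX(z),\;}
\end{equation}
and we have
\begin{equation}\label{eq:weights}
 J_n=X_n+\frac pt\,\delta_{n,0}\quad(n\ge0),\qquad L_0=L_0^{\mathrm{aff}}+\frac{X_0^2}{2}-\frac{p^2}{4t},\qquad \text{parity}=X_0+\frac i2 \pmod 2 .
\end{equation}
In particular, $\Cos ip(M)$ is a weight module of type $(p,i)$.

The first formula in \eqref{eq:weights} expresses $X(z)$ and $\Gamma(z)$ in terms of $J$. We can thus solve \eqref{eq:main} for the currents:
\begin{equation}\label{eq:inverse}
 e^\pm(z)=\sqrt{t/2}\;G^\pm(z)\,\Gamma(z)^{\mp1},\qquad h(z)=tJ(z)-kX(z).
\end{equation}
It follows that \emph{the two actions have the same submodules, and a linear map between modules of type $(p,i)$ commutes with one action if and only if it commutes with the other.}

Shifting $p$ multiplies $\Gamma(z)$ by a power of $z$. Inspecting \eqref{eq:main} and \eqref{eq:weights}, we see that the identity map of $M$ is an isomorphism
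\begin{equation}\label{eq:flow}
 \Cos ip\bigl(\sigma^\ell(M)\bigr)\cong\Cos{i-2\ell}{p-\ell t}(M).
\end{equation}
Similarly, $\Cos{i+2}{p}(M)$ is the parity reversal of $\Cos ip(M)$, and $\Cos{i-2\ell}{p-2\ell}(M)$ is its $N=2$ spectral flow by $\ell\in\frac12\ZZ$.

\subsection{Reversing the change of variables}\label{sec:reverse}

\emph{Every weight $N=2$ module of type $(p,i)$ is some $\Cos ip(M)$.} Given such a module, define $X_n$ by \eqref{eq:weights} and the currents by \eqref{eq:inverse}. These are fields with integer powers of $z$, and $h_0=2X_0+p$ has eigenvalues in $p+i+2\ZZ$. We check the affine relations.

For $n>0$, we have $h_n=2J_n$, $h_{-n}=tJ_{-n}$ and $[J_{-n},\Gamma(z)]=\frac ktz^{-n}\Gamma(z)$. As $t-k=2$, this gives $[h_m,h_n]=2km\delta_{m+n,0}$ and $[h_n,e^\pm(z)]=\pm2z^ne^\pm(z)$ for all $m,n\in\ZZ$. Next, \eqref{eq:N2} gives $\Gamma(z)G^\pm(w)=(z-w)^{\pm1}G^\pm(w)\Gamma(z)$, expanded in $w/z$. Hence
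\[
 e^\pm(z)e^\pm(w)=\frac t2\,\frac{G^\pm(z)G^\pm(w)\,\Gamma(z)^{\mp1}\Gamma(w)^{\mp1}}{z-w}.
\]
On any vector, the numerator is antisymmetric in $z$ and $w$, so its powers of both variables are bounded below. It is therefore divisible by $z-w$, with symmetric quotient, and so $[e^\pm(z),e^\pm(w)]=0$. Finally,
\begin{align*}
 [e(z),f(w)]&=\tfrac t2(z-w)\{G^+(z),G^-(w)\}\,\Gamma(z)^{-1}\Gamma(w)\\
 &=\bigl(k\,\partial_w\delta_\epsilon+tJ(w)\delta_\epsilon\bigr)\Gamma(z)^{-1}\Gamma(w)
 =k\,\partial_w\delta_0+\bigl(tJ(w)-kX(w)\bigr)\delta_0,
\end{align*}
as required. The last step uses $\partial\Gamma=X\Gamma$, the identity $z^n\delta_\epsilon=w^n\delta_0$ for $n\in\epsilon+\ZZ$, and the $w$-derivative of this identity.

We obtain a smooth affine module $M$ of type $(p,i)$ that satisfies \eqref{eq:nilp}. Nothing more was used to derive \eqref{eq:main} and \eqref{eq:weights}. The former shows that $\Cos ip(M)$ is the given module, and the latter then shows that $M$ is a weight module.

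\subsection{Passing to the minimal models}\label{sec:minimal}

By Section~\ref{sec:change}, the coset $\Cos00(\Aff)$ is an irreducible $N=2$ module. It is thus generated from the vacuum by the $N=2$ fields and is simple. This proves (i).

Write $\Aff=\sV/I$. As the vacuum generates $\sV$, it also generates $\Cos00(\sV)$. The universal $N=2$ algebra therefore maps onto $\Cos00(\sV)$, and by (i) its maximal ideal maps onto $\Cos00(I)$. So $\Cos ip(M)$ is an $\MM$-module precisely when the fields of $\Cos00(I)$ vanish on it. This certainly happens if those of $I$ vanish on $M$.

Conversely, if it happens, then the fields of $\sF_0\otimes\Cos00(I)$ vanish on $\sF_p\otimes\Cos ip(M)$. By \eqref{eq:branch}, these spaces are the full $a_0$-eigenspaces of $I\otimes\sN_0$ and $M\otimes\sN_i$ with eigenvalues $0$ and $p$. For $\chi\in I$ of charge $\mu$ and $m\in M$ of charge $\lambda$, we thus have
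\[
 Y(\chi,z)m\otimes Y\bigl(\ket{-\mu/2},z\bigr)\ket{(p-\lambda)/2}=0 .
\]
The second factor is a lattice vertex operator, whose leading coefficient is a non-zero multiple of $\ket{(p-\lambda-\mu)/2}$. Hence the first factor vanishes. We conclude that \emph{$\Cos ip(M)$ is an $\MM$-module if and only if $M$ is an $\Aff$-module.} With Sections~\ref{sec:change} and~\ref{sec:reverse}, this proves (ii).

\subsection{Unitary and non-unitary branching rules}

Fix a sector and any $(j,\Delta)\in\CC^2$, and put $p=t(j-\epsilon)$. There is an irreducible weight $\slt$-module with any prescribed weight and Casimir eigenvalue. So there is an irreducible positive-energy affine module $M$ with a ground state $m$ of charge $p+2\epsilon$ and conformal dimension $\Delta+p^2/4t-\epsilon^2/2$.

The eigenvalues of $X_0$ lie in $\epsilon+\ZZ$, and $X_0m=\epsilon m$. By \eqref{eq:weights}, $m$ minimises $L_0$ and has the greatest charge among the minimisers. Hence $\Cos ip(M)$ is the irreducible module of highest weight $(j,\Delta)$, and the two choices of $i$ give the two parities. By Section~\ref{sec:minimal}, it is an $\MM$-module if and only if $M$ is listed in Section~\ref{sec:sl2}. This is exactly the condition in (iii), and by Section~\ref{sec:hw} there are no other irreducible weight modules. When $v=1$, the weight determines $p$ and $r$, so there are $4\sum_{r=1}^{u-1}r=2u(u-1)$ irreducibles.

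It remains to name every summand in \eqref{eq:branch}. When $v>1$, \eqref{eq:slflow} and \eqref{eq:flow} reduce this to the irreducible $\sE_{r,s}$ and the $\sD^+_{r,s}$ with $0\le s\le v-2$. When $v=1$, they give
\[
 \Cos ip(\sL_{r,0})\cong\Cos{i+2}{p+u}(\sL_{u-r,0})\cong\Cos i{p+2u}(\sL_{r,0}),
\]
so we may assume that $-r\le p\le2u-r-1$. In these cases, the highest-weight vector of $\Cos ip(M)$ has parity $n+i/2$ and weight
\[
 j=\frac pt+n,\qquad \Delta=\Delta_{r,s}-\frac{p^2}{4t}+\frac{\epsilon^2}2+\kappa,
\]
where
\begin{equation}\label{eq:dict}
 (n,\kappa)=
 \begin{cases}
 (\epsilon,\,0)&\text{if $p+2\epsilon$ is the charge of a ground state of $M$,}\\
 \bigl(\epsilon-1,\,\frac12(p-\lambda_{r,s}-1)\bigr)&\text{if $M=\sD^+_{r,s}$ and $p+2\epsilon>\lambda_{r,s}$,}\\
 \bigl(\epsilon+1,\,-\frac12(p+r)\bigr)&\text{if $M=\sL_{r,0}$ and $p+2\epsilon<1-r$.}
 \end{cases}
\end{equation}

The first case has just been treated. In the second, a vector with $X_0=n$ lies at least $d=n+\frac12(p-\lambda_{r,s})$ levels above the ground states, since each mode changes $h_0$ by at most $2$. The resulting lower bound for $L_0$ is $n+n^2/2$ plus a constant, and its largest minimiser is $n=\epsilon-1$. The bound is attained by $e_{-1}^dm_0$, where $m_0$ is the affine highest-weight vector. This vector is non-zero because
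\[
 f_1e_{-1}^lm_0=l\bigl(t(s+1)-r-l\bigr)e_{-1}^{l-1}m_0\qquad(1\le l\le d),
\]
and either $t(s+1)\notin\ZZ$, or $v=1$ and $d<u-r$. The third case is the same, with $f_{-1}$ acting on the ground state of least charge and $-n+n^2/2$ in place of $n+n^2/2$. This completes (iii).

Reducible modules need no separate treatment. For example, (ii) and \eqref{eq:flow} give the non-split sequence
\[
 0\longrightarrow\Cos ip(\sD^+_{r,s})\longrightarrow\Cos ip(\sE^+_{r,s})\longrightarrow\Cos{i+2}{p+t}(\sD^+_{r,s-1})\longrightarrow0 .
\]

\section{Characters}\label{sec:char}

Let $\ch_\tau$ be the trace of $\tau^{\text{parity}}z^{J_0}q^{L_0-\mathsf c/24}$, so that $\tau=1$ gives characters and $\tau=-1$ supercharacters. By \eqref{eq:weights},
\begin{equation}\label{eq:ch}
 \ch_\tau\Cos ip(M)=z^{p/t}q^{-p^2/4t}\sum_{n\in i/2+\ZZ}g_{p+2n}(q)\,\tau^{n+i/2}z^nq^{n^2/2}.
\end{equation}
Put $\Theta_i^\tau(z;q)=\sum_{n\in i/2+\ZZ}\tau^{n+i/2}z^nq^{n^2/2}$. For the relaxed modules, \eqref{eq:slch} gives at once\footnote{In the conventions of \cite{CLRW}, $\Theta_0^+=\vartheta_3$, $\Theta_0^-=\vartheta_4$, $\Theta_1^+=\vartheta_2$ and $\Theta_1^-=-\ii\vartheta_1$. The last sign agrees with the parities in \eqref{eq:dict} and in the dictionaries of \cite{CLRW}, but is opposite to that printed there for the Ramond supercharacters.}
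\begin{equation}\label{eq:chE}
 \ch_\tau\Cos ip(\sE_{r,s})=z^{p/t}q^{-p^2/4t}\,\frac{\Theta_i^\tau(z;q)\,\chi^{\mathrm{Vir}}_{r,s}(q)}{\eta(q)^2}.
\end{equation}

For the other modules, it is enough to treat the Verma modules $\sV_\mu$. First take $(p,i)=(\mu,0)$. If $X(z)m=0$, then $\Gamma(z)m=m$, so $G^\pm_{n-1/2}m=\sqrt{2/t}\,e^\pm_nm$. Thus $m$ is an affine highest-weight vector of charge $\mu$ if and only if
\[
 J_nm=\tfrac\mu t\,\delta_{n,0}\,m,\qquad G^+_{n-1/2}m=G^-_{n+1/2}m=0\qquad(n\ge0).
\]
These conditions imply that $L_nm=\frac\mu{2t}\delta_{n,0}m$ for $n\ge0$. The universal $N=2$ module generated by such a bosonic vector is the chiral Verma module, on which the remaining modes act freely. By Sections~\ref{sec:change} and~\ref{sec:reverse}, $\Cos0\mu(\sV_\mu)$ has the same universal property among weight modules of type $(\mu,0)$. The two are therefore isomorphic, with character
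\[
 z^{\mu/t}q^{\mu/2t-\mathsf c/24}\prod_{n\ge1}\frac{(1+zq^{n+1/2})(1+z^{-1}q^{n-1/2})}{(1-q^n)^2}.
\]
Comparing with \eqref{eq:ch} and using Jacobi's triple product, we find that $\sV_\mu$ satisfies
\[
 \sum_{n\in\ZZ}g_{\mu+2n}(q)\,z^nq^{n^2/2}=\frac{q^{(\mu+1)^2/4t}}{\eta(q)^3}\,\frac{\Theta_0^+(z;q)}{1+zq^{1/2}} .
\]

For general $(p,i)$, put $\nu=(\mu-p)/2$, replace $z$ by $\tau zq^\nu$ and multiply by $\tau^{\nu+i/2}z^\nu q^{\nu^2/2}$. The left-hand side becomes the sum in \eqref{eq:ch}, and $\Theta_0^+$ becomes $\Theta_i^\tau$. Only finitely many Verma modules in \eqref{eq:slch} contribute to each weight, so we may add the results. For $0\le s\le v-1$, we obtain
\begin{equation}\label{eq:chD}
 \ch_\tau\Cos ip(\sD^+_{r,s})=z^{p/t}q^{-p^2/4t}\,\frac{\Theta_i^\tau(z;q)}{\eta(q)^3}
 \sum_{n\in\ZZ}\sum_{\pm}\frac{\pm\,q^{(2un\pm r-ts)^2/4t}}{1+\tau zq^{(2un\pm r-ts-p)/2}} .
\end{equation}
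By construction, each denominator cancels a factor of the theta function. In terms of $\mathbf{AL}_l(x,y;q)=\sum_{n}x^{ln}q^{ln^2/2}/(1-xyq^n)$, the double sum is
\[
 q^{(r-ts)^2/4t}\Bigl[\mathbf{AL}_{2v}\bigl(q^{(r-ts)/2},-\tau zq^{-p/2};q^u\bigr)-q^{rs}\,\mathbf{AL}_{2v}\bigl(q^{-(r+ts)/2},-\tau zq^{-p/2};q^u\bigr)\Bigr],
\]
which is the Appell--Lerch form given in \cite{CLRW}. The case $s=0$ covers the $\sL_{r,0}$, and hence the unitary models. This proves (iv).

\section{Fusion rules}\label{sec:fusion}

\subsection{Intertwining maps}

We work with (logarithmic) intertwining operators evaluated at $1$, these being the $P(1)$-intertwining maps of \cite[\S4]{HLZ}. Let $M_1$, $M_2$ and $M_3$ be weight modules over either algebra. Let $\overline{M_3}$ be the completion of $M_3$ with respect to conformal dimension, and $P$ the parity operator of $M_1$. An even linear map $F\colon M_1\otimes M_2\to\overline{M_3}$ satisfies the \emph{Ward identity} for a field $A$ of parity $|A|$ if, for all $\xi\in M_1\otimes M_2$, the three series
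\begin{equation}\label{eq:ward}
 A(x)F\xi,\qquad F\bigl(A(x-1)\otimes1\bigr)\xi,\qquad F\bigl(P^{|A|}\otimes A(x)\bigr)\xi,
\end{equation}
paired with any vector of the graded dual of $M_3$, are the expansions at $\infty$, $1$ and $0$ of one function in $\mathcal O_A$. Here $\mathcal O_A=\mathcal O=\CC[x^{\pm1},(x-1)^{-1}]$ if $A$ is bosonic. If $A$ is fermionic and the sectors are those of $i_1$, $i_2$ and $i_1+i_2$, then $\mathcal O_A=\mathcal O'=(x-1)^{i_1/2}x^{i_2/2}\mathcal O$. We use principal branches on the upper half-plane, so $(x-1)^n=\mathrm e^{\pi\ii n}(1-x)^n$ near $0$.

An \emph{intertwining map} is one that satisfies all the Ward identities. The fusion product $M_1\times M_2$ is the weight module that receives a universal intertwining map.

As usual, it suffices to check generating fields. Indeed, suppose that the identity holds for $A$ and $B$, and take $N$ large. Insert $A(x)$ and $B(x')$ in the nine possible ways and multiply by $(x-x')^N$. By locality, the resulting series have bounded pole orders in both variables. Functions with bounded pole orders form a finite-dimensional space, so these series are the expansions of one element of $\mathcal O_A\otimes\mathcal O_B$. Applying $\partial_x^{N-n-1}$ and setting $x=x'$ gives the identity for $A_{(n)}B$. We therefore need only check $e^\pm$ on one side and $G^\pm$ on the other.

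\subsection{Changing variables in an intertwining map}

Let $M_l$, $l=1,2,3$, be weight $\Aff$-modules of type $(p_l,i_l)$, where $p_3=p_1+p_2$ and $i_3=i_1+i_2$. Each is also an $\MM$-module, by \eqref{eq:main}. Write $\log(1+y-x)=\sum_{m,n\ge0}\gamma_{mn}y^mx^n$ and define
\[
 K=\bigl(1\otimes\mathrm e^{-\pi\ii i_1X_0/2}\bigr)\exp\Bigl(\sum_{m,n\ge0}\gamma_{mn}X_m\otimes X_n\Bigr),\qquad
 U=\exp\Bigl(-\frac{p_1}2\sum_{n>0}\frac{J_{-n}}n\Bigr).
\]
As $\gamma_{00}=0$, \eqref{eq:nilp} makes $K$ an invertible operator on $M_1\otimes M_2$. The operator $U$ is invertible on $\overline{M_3}$, and the transposes of $U^{\pm1}$ preserve the graded dual. We claim that \emph{$F$ is an affine intertwining map if and only if $\widetilde F=UFK$ is an $N=2$ intertwining map.}

First, either hypothesis implies that
\begin{equation}\label{eq:cartan}
 X_nF=F\Bigl(\sum_{m=0}^n\binom nmX_m\otimes1+1\otimes X_n+\frac{p_1}2(1-\delta_{n,0})\Bigr)\qquad(n\ge0).
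\end{equation}
If $F$ is intertwining, this is the residue theorem applied to $x^nh(x)$. If $\widetilde F$ is, then $x^nJ(x)$ gives the same formula for $\widetilde F$, with $p_1/t$ in place of $p_1/2$. This is equivalent to \eqref{eq:cartan}, because $K$ commutes with the $X_n$, while $[X_n,U]=-\frac{kp_1}{2t}U$ for $n>0$ and $\frac1t+\frac k{2t}=\frac12$.

Put $\Gamma_{12}(x)=\Gamma(x-1)\otimes\Gamma(x)$. The sum $\sum_{n>0}\binom nm x^{-n}/n$ equals $(x-1)^{-m}/m$ for $m>0$ and $-\log(1-x^{-1})$ for $m=0$. Exponentiating \eqref{eq:cartan}, and using \eqref{eq:N2}, we therefore have at $\infty$
\[
 \Gamma(x)^{\pm1}F=(1-x^{-1})^{\pm p_1/2}F\,\Gamma_{12}(x)^{\pm1},\qquad G^\pm(x)U=(1-x^{-1})^{\mp p_1/2}UG^\pm(x).
\]
When these are combined with \eqref{eq:main}, the scalar factors cancel:
\begin{subequations}\label{eq:three}
\begin{equation}
 G^\pm(x)\widetilde F=\sqrt{2/t}\;U\,e^\pm(x)F\;\Gamma_{12}(x)^{\pm1}K .
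\end{equation}
At $1$ and $0$, the definition of the $\gamma_{mn}$ gives, respectively,
\[
 \exp\Bigl(\sum\gamma_{mn}(x-1)^mX_n\Bigr)=\Gamma(x),\qquad \exp\Bigl(\sum\gamma_{mn}x^nX_m\Bigr)=\mathrm e^{-\pi\ii X_0}\,\Gamma(x-1).
\]
Since $[X_n,G^\pm(w)]=\pm w^nG^\pm(w)$, moving $K$ past $G^\pm$ in one tensor factor produces the corresponding operator, to the power $\pm1$, in the other. At $0$, the first factor of $K$ also contributes $\mathrm e^{\mp\pi\ii i_1/2}$, and the two phases together cancel $P=\mathrm e^{\pm\pi\ii(X_0+i_1/2)}$. Hence
\begin{align}
 \widetilde F\bigl(G^\pm(x-1)\otimes1\bigr)&=\sqrt{2/t}\;U\,F\bigl(e^\pm(x-1)\otimes1\bigr)\,\Gamma_{12}(x)^{\pm1}K,\\
 \widetilde F\bigl(P\otimes G^\pm(x)\bigr)&=\sqrt{2/t}\;U\,F\bigl(1\otimes e^\pm(x)\bigr)\,\Gamma_{12}(x)^{\pm1}K .
\end{align}
\end{subequations}

By \eqref{eq:three}, all three series \eqref{eq:ward} for $(\widetilde F,G^\pm)$ arise from those for $(F,e^\pm)$ by one and the same operation: apply $\sqrt{2/t}\,U$ and replace $\xi$ by $\Gamma_{12}(x)^{\pm1}K\xi$. The latter is a finite sum of vectors with coefficients in $\mathcal O'$. So is $K^{-1}\Gamma_{12}(x)^{\mp1}\xi$, which appears in the inverse operation. As $\mathcal O'\mathcal O=\mathcal O'$ and $\mathcal O'\mathcal O'=\mathcal O$, the two Ward identities are equivalent. This proves the claim.

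The bijection $F\mapsto\widetilde F$ commutes with module maps out of $M_3$. Moreover, charge and parity are additive, so an $N=2$ intertwining map from $M_1\otimes M_2$ to any weight $\MM$-module lands in the summand of type $(p_3,i_3)$. By (ii), this summand is some $\Cos{i_3}{p_3}(M_3)$. The two fusion products therefore solve the same universal problem, which proves the isomorphism in (v). The argument is unchanged if modules are required to be finitely generated, of finite length or with finite-dimensional weight spaces, since \eqref{eq:main} respects each of these conditions.

\subsection{Unitary and non-unitary fusion rules}

By (v) and \eqref{eq:flow}, the $N=2$ fusion product is obtained from $M_1\times M_2$ by making the substitution
\begin{equation}\label{eq:subst}
 \sigma^\ell(M)\longmapsto\Cos{i_1+i_2-2\ell}{p_1+p_2-\ell t}(M)
\end{equation}
in each direct summand. By (ii), the same is true of each composition factor. For instance, \eqref{eq:Lfus} gives
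\[
 \Cos{i}{p}(\sL_{r,0})\times\Cos{i'}{p'}(\mathsf Y_{r',s'})\cong\bigoplus_{r''=1}^{u-1}\Fus u{r''}{r,r'}\,\Cos{i+i'}{p+p'}(\mathsf Y_{r'',s'}),\qquad \mathsf Y=\sL,\ \sD^+,\ \sE .
\]
For $v=1$, this is the complete set of fusion rules. For $v>1$, substituting \eqref{eq:subst} into \eqref{eq:Gr} gives the three remaining Grothendieck fusion rules of \cite[\S6.3]{CLRW}. This completes the proof of the theorem.

\appendix

\section{Fusion rules for the $\slt$ minimal models}\label{app}

Let $\Fus u{r''}{r,r'}$ be $1$ if $|r-r'|<r''<\min\{r+r',2u-r-r'\}$ and $r+r'+r''$ is odd, and $0$ otherwise. The rules below were computed in \cite{CR} and are those used in \cite{CLRW}. Most of the rules with $v>1$ then rested on a conjectural Verlinde formula, which has since been proved \cite{Cre}; see also \cite{NORW}. The charges of each relaxed module on the right are fixed by conservation of charge modulo $2$. The sums run over $1\le r''\le u-1$ and $1\le s''\le v-1$. First,
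\begin{equation}\label{eq:Lfus}
 \sL_{r,0}\times\mathsf Y_{r',s'}\cong\bigoplus_{r''}\Fus u{r''}{r,r'}\,\mathsf Y_{r'',s'},\qquad \mathsf Y=\sL,\ \sD^+,\ \sE .
\end{equation}
With square brackets denoting Grothendieck classes, and $\sE''=\sE_{r'',s''}$, the others are
\begin{equation}\label{eq:Gr}
\begin{aligned}
 {[\sE_{r,s}\times\sE_{r',s'}]}&=\sum_{r'',s''}\Fus u{r''}{r,r'}\Bigl(\Fus v{s''}{s,s'}\bigl([\sigma(\sE'')]+[\sigma^{-1}(\sE'')]\bigr)+\bigl(\Fus v{s''}{s,s'-1}+\Fus v{s''}{s,s'+1}\bigr)[\sE'']\Bigr),\\
 {[\sE_{r,s}\times\sD^+_{r',s'}]}&=\sum_{r'',s''}\Fus u{r''}{r,r'}\Bigl(\Fus v{s''}{s,s'+1}[\sE'']+\Fus v{s''}{s,s'}[\sigma(\sE'')]\Bigr),\\
 {[\sD^+_{r,s}\times\sD^+_{r',s'}]}&=\sum_{r''}\Fus u{r''}{r,r'}\cdot
 \begin{cases}
 [\sD^+_{r'',s+s'}]+\sum_{s''}\Fus v{s''}{s,s'}[\sigma(\sE'')]&\text{if }s+s'<v,\\[2pt]
 [\sigma(\sD^+_{u-r'',s+s'-v+1})]+\sum_{s''}\Fus v{s''}{s+1,s'+1}[\sigma(\sE'')]&\text{if }s+s'\ge v.
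 \end{cases}
\end{aligned}
\end{equation}

\end{document}
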